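# An Exact Bootstrap Bound Saturated by the 2d Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using only global conformal symmetry, unitarity and crossing, we prove that in two dimensions the OPE $\phi\times\phi$ of a real scalar with $0<\Delta_\phi<\frac12$ contains an operator of twist $0<\tau\le(8\Delta_\phi+2)/3$. The bound is optimal for every $\frac18\le\Delta_\phi<\frac12$, and only the generalized minimal-model correlator saturates it. At $\Delta_\phi=\frac18$, either some operator has twist in $[0.165,1)$ or the four-point function is exactly that of the Ising spin. For diagonal correlators we prove the same upper bound on the lightest scalar, at every non-integer $\Delta_\phi$. The sharp scalar bound with no extra hypothesis remains open.

## Other Resources

Our starting point is the two-dimensional bound in Simmons-Duffin's TASI lectures [1]. The functional method is due to Rattazzi, Rychkov, Tonni and Vichi [2], and the 2d numerical bound is studied in [3].

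Functionals defined by contour integrals were introduced by Mazáč [4] and developed by Mazáč and Paulos [5], whose contours we use. Multiplying two 1d functionals to get a 2d one is an idea of Mazáč [4] and Paulos [6], used numerically by Ghosh and Zheng [7]. Qiao and Rychkov [8] stressed that exchanging such functionals with the OPE needs proof. The new ingredient here is a pair of kernels whose zeros lie on an interacting spectrum, with a proof of their positivity.

Section 5.5 adapts the Wronskian method of Mathur, Mukhi and Sen [9], in the spirit of the Plücker formulas for holomorphic curves.

## 1. Introduction

### 1.1 The Minimal-Model Line

It is shown in [1] that when $\Delta_\phi=\frac18$, the OPE $\phi\times\phi$ contains a scalar with $\Delta\in[0.161,1.04]$. A computer search there lowers the upper end to about $1.0000005$. For $\frac18\le\Delta_\phi\le\frac12$, the numerical bound approaches the line

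$$\Delta=\frac{8\Delta_\phi+2}{3},\tag{1.1}$$

which passes through all the unitary minimal models. Liendo, Rastelli and van Rees [10] conjectured that the correlators interpolating between these models have nonnegative block coefficients, and Behan [11] proved it. So no bound can go below (1.1) in this range.

To my knowledge, no bound has been shown to reach the line at any $\Delta_\phi<\frac12$. The known exact 2d gap bounds, such as those at $\Delta_\phi=\frac12$ and $1$, come from functionals with zeros on free spectra [4, 6, 12]. The 1d functional of [5] gives $2\Delta_\phi+1$, which is $\frac54$ at the Ising point. Close numerical agreement does not settle the matter: recent numerics indicate that the 3d Ising model misses its single-correlator bound by about $6\times10^{-6}$ [13].

### 1.2 What We Will Prove

The twist of an operator is $\tau=\Delta-\ell$. It vanishes for the identity and for conserved currents, and it equals $\Delta$ for scalars. Each bound above is therefore a bound on the lowest nonzero twist. We solve the bootstrap problem for this quantity exactly on $\frac18\le\Delta_\phi<\frac12$.

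1. The optimal bound is (1.1), and the solution that saturates it is unique (Claim 1). At the Ising point, $1.0000005$ becomes $1$.
2. There is a *scalar* in $[0.165,1]$ at $\Delta_\phi=\frac18$ if the correlator is diagonal, or if no spinning operator has twist in $[0.165,1)$ (Claim 2).
3. For diagonal correlators, (1.1) bounds the lightest scalar at every non-integer $\Delta_\phi$ (Claim 3).

Claim 1 needs no assumption about the central charge or the currents. This separates it from large-spin arguments [14, 15], which assume a twist gap above the vacuum sector and do not apply to minimal models.

We do **not** show that the operator in Claim 1 can always be taken to be a scalar. For that question the numerical bounds remain the best available. None of our proofs uses a computer.

## 2. Crossing Basics

### 2.1 Assumptions

Write $a=\Delta_\phi$, $u=z\bar z$ and $v=(1-z)(1-\bar z)$, and define

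$$k_{2h}(z)=z^h\,{}_2F_1(h,h;2h;z),\qquad \chi_h(z)=z^{-a}k_{2h}(z).$$

A *unitary solution* is a series

$$\mathcal G(z,\bar z)=u^{-a}g(z,\bar z)=\sum_{h,\bar h}p_{h,\bar h}\,\chi_h(z)\chi_{\bar h}(\bar z)\tag{2.1}$$

that converges on $(0,1)^2$ and has the following properties.

- The weights satisfy $h,\bar h\ge0$ and $h-\bar h\in2\mathbb Z$.
- The coefficients satisfy $p_{h,\bar h}\ge0$ and $p_{0,0}=1$.
- Crossing holds: $\mathcal G(z,\bar z)=\mathcal G(1-z,1-\bar z)$.

An operator is a pair with $p_{h,\bar h}>0$. It has $\Delta=h+\bar h$, $\ell=|h-\bar h|$ and $\tau=2\min(h,\bar h)$.

We will use the constants

$$\kappa=\frac{4a+1}{3},\qquad s=\frac{1+\kappa}{2}=\frac{2(1+a)}{3},\qquad b=\sin\pi s=\cos\frac{\pi\kappa}{2}.$$

The line (1.1) is $\Delta=2\kappa$. Except in section 5.5 we take $0<a<\frac12$, so that $\frac13<\kappa<1$, $\frac23<s<1$ and $b>0$. The *cut plane* is $\mathbb C$ minus $(-\infty,0]\cup[1,\infty)$.

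### 2.2 Growth of the Correlator

In the radial coordinate $\rho=(1-\sqrt{1-z})/(1+\sqrt{1-z})$ of [16], a quadratic transformation gives

$$k_{2h}(z)=(4\rho)^h\,{}_2F_1\!\left(\tfrac12,h;h+\tfrac12;\rho^2\right).\tag{2.2}$$

The coefficients of this series are nonnegative. Hence $|k_{2h}(z)|\le k_{2h}(x)$, where $x=4|\rho|/(1+|\rho|)^2$.

It follows that (2.1) converges locally uniformly when both variables are in the cut plane, and also on both sides of the negative real axis. Crossing extends to the cut plane by analyticity.

**Lemma 1.** *Let $\Omega=(0,1)\cup\{z\neq0:\operatorname{Re}z\le\frac12\}$ and $V(z)=1+|z(1-z)|^{-a}$. For every unitary solution there is a constant $C$ such that*

$$\sum p_{h,\bar h}\,|\chi_h(z)\chi_{\bar h}(\bar z)|\le C\,V(z)V(\bar z),\qquad z,\bar z\in\Omega.$$

*Proof.* On $(0,1)^2$, the function $g$ is nondecreasing in each variable. For $z,\bar z\ge\frac12$, crossing gives

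$$g(z,\bar z)=(u/v)^a\,g(1-z,1-\bar z)\le v^{-a}g(\tfrac12,\tfrac12).$$

By monotonicity, $\mathcal G\le C(uv)^{-a}$ on the whole square.

If $\operatorname{Re}z\le\frac12$, then $|\arg\sqrt{1-z}|\le\frac\pi4$ and $|1-z|\ge\frac12$. Thus

$$1-|\rho|^2=\frac{4\operatorname{Re}\sqrt{1-z}}{|1+\sqrt{1-z}|^2}\ge c\,|1-z|^{-1/2},$$

and so $1-x\ge c'/|1-z|$, with $c,c'>0$. Now use $|\chi_h(z)|\le(x/|z|)^a\chi_h(x)$ and the bound on the square. Each complex variable contributes a factor $(|z|(1-x))^{-a}\le C\,V(z)$. ∎

### 2.3 Blocks on the Left Cut

The involution $\hat z=z/(z-1)$ maps $(0,1)$ onto the negative axis, with $|d\hat z/dz|=(1-z)^{-2}$. Pfaff's transformation gives $k_{2h}(\hat z+i0)=e^{i\pi h}k_{2h}(z)$. Introduce the weight

$$w(z)=\big(z(1-z)\big)^{s/2-1},\qquad\text{so that}\qquad w\chi_h=z^{-s}(1-z)^{s/2-1}k_{2h}.$$

Its exponent is chosen so that, for $0<z<1$,

$$(w\chi_h)(\hat z+i0)\left|\frac{d\hat z}{dz}\right|=e^{i\pi(h-s)}\,(w\chi_h)(z).\tag{2.3}$$

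The imaginary part of the phase is $-b-X(h)$, where

$$X(h)=\cos\pi\!\left(h-\tfrac\kappa2\right)-b=2\sin\frac{\pi h}{2}\,\sin\frac{\pi(\kappa-h)}{2}.\tag{2.4}$$

The function $X$ has period 2. Its nonnegative zeros form the set

$$\Sigma=\{0,2,4,\dots\}\cup\{\kappa,\kappa+2,\kappa+4,\dots\}.$$

## 3. The Minimal-Model Correlator

Consider the hypergeometric equation

$$z(1-z)Y''+(1-\kappa)(1-2z)Y'+a(1-\kappa)Y=0,\tag{3.1}$$

which is invariant under $z\to1-z$. This is the level-two BPZ equation [17]. We use it only as a source of special functions. A basis of solutions is

$$y_0={}_2F_1\!\left(\tfrac{1-3\kappa}2,\tfrac{1-\kappa}2;1-\kappa;z\right),\qquad y_1=z^\kappa\,{}_2F_1\!\left(\tfrac{1-\kappa}2,\tfrac{1+\kappa}2;1+\kappa;z\right).$$

Both are continuous on $[0,1]$, and $y_1>0$ on $(0,1]$. All Taylor coefficients of $y_0$ after the first are negative. By Gauss's formula, $y_0$ therefore decreases from $1$ to $y_0(1)=1/(2\sin\frac{\pi\kappa}2)\in(\frac12,1)$.

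Define

$$y=y_0+t\,y_1,\qquad t=\frac{1-y_0(1)}{y_1(1)}>0.\tag{3.2}$$

Then $y>0$ on $[0,1]$ and $y(0)=y(1)=1$. The solution $y(z)-y(1-z)$ vanishes at $0$, so it is a multiple of $y_1$. It also vanishes at $1$, so $y(z)=y(1-z)$.

By Pfaff's transformation, $(z(1-z))^{-s}y_0$ and $(z(1-z))^{-s}y_1$ obey the rule (2.3) with $h=0$ and $h=\kappa$ respectively. Both values are zeros of $X$. So for any real solution $Y$ of (3.1), the function $\Psi=(z(1-z))^{-s}Y$ satisfies

$$\operatorname{Im}\Psi(\hat z+i0)\left|\frac{d\hat z}{dz}\right|=-b\,\Psi(z),\qquad 0<z<1.\tag{3.3}$$

Near infinity, $\Psi$ is a series in the powers $z^{s-2-j}$ and $z^{-s-1-j}$, with $j=0,1,\dots$.

The four-point function of $\phi_{1,2}$ in the generalized minimal models is [10, 11]

$$g_*=v^{-a}\big[y_0(z)y_0(\bar z)+\lambda\,y_1(z)y_1(\bar z)\big],\qquad\lambda=\frac{1-y_0(1)^2}{y_1(1)^2}>0.\tag{3.4}$$

Its weights lie in $\Sigma$, and its lowest nonzero twist belongs to a scalar of dimension $2\kappa$. At $a=\frac18$ it is the Ising spin correlator, with $\lambda=\frac14$.

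We quote one result about $g_*$, and use it only to show that our bound is optimal.

**Theorem (Behan [11]).** *For $\frac18\le a\le\frac12$, all global block coefficients of the crossing-symmetric function $g_*$ are nonnegative.*

For smaller $a$ this fails. Expanding to second order gives

$$(1-z)^{-a}y_1=k_{2\kappa}+\frac{(\kappa+1)(2\kappa-1)(5\kappa+1)}{32(\kappa+2)(2\kappa+1)}\,k_{2\kappa+4}+\dots,\tag{3.5}$$

and the second coefficient is negative when $a<\frac18$.

## 4. Two Functionals

We now build two functionals of one variable, one even and one odd under $z\to1-z$. Each will act on $\chi_h$ as $X(h)$ times an integral with a positive kernel. Because spins are even, their product will contain $X(h)X(\bar h)=X(h)^2$.

### 4.1 A Positive Kernel

The even functional needs only $w$. For the odd one, define

$$\mu(z)=(1-z+z^2)\big(z(1-z)\big)^{-s}y(z),\qquad n(z)=\frac1\pi\int_0^1\frac{\mu(x)\,dx}{x-z},\qquad N(z)=n(\hat z).\tag{4.1}$$

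On $(0,1)$ the density $\mu$ is positive, integrable and symmetric about $\frac12$. Thus $n(1-z)=-n(z)$, and $\operatorname{Im}n(x+i0)=\mu(x)$ for $0<x<1$. The function $N$ is holomorphic off $(-\infty,0]$, positive on $(0,1)$, and zero at $z=1$.

**Lemma 2.** $\ \mu(z)=b\,[N(z)+N(1-z)]$.

*Proof.* Let $D(z)=b[N(z)+N(1-z)]-\mu(z)$. It is holomorphic in the cut plane, real on $(0,1)$, and symmetric under $z\to1-z$.

Take $0<x<1$. Since $1-\hat x+\hat x^2=(1-x+x^2)|d\hat x/dx|$, equation (3.3) gives $\operatorname{Im}\mu(\hat x+i0)=-b\mu(x)$. The map $z\mapsto\hat z$ exchanges the half-planes, so $\operatorname{Im}N(\hat x+i0)=-\mu(x)$. Finally, $N(1-\hat x)$ is real.

Thus $D$ is real on the left cut, and by symmetry on the right cut. By Schwarz reflection it is holomorphic on $\mathbb C\setminus\{0,1\}$.

Near $0$ we can write $\mu=z^{-s}A_0(z)+z^{s-1}A_1(z)$ with $A_0,A_1$ holomorphic. Matching discontinuities gives

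$$n(z)=b^{-1}\big[(-z)^{-s}A_0(z)+(-z)^{s-1}A_1(z)\big]+B(z),\tag{4.2}$$

with $B$ holomorphic at $0$. To study infinity, use $N(z)=-n\big(\frac1{1-z}\big)$ and $N(1-z)=-n\big(\frac1z\big)$.

These formulas show that $D$ is $O(|z|^{-s})$ at $0$, $O(|1-z|^{-s})$ at $1$, and $O(|z|^s)$ at infinity. Since $s<1$, it is a constant.

We can read off the constant from the $z^0$ term at either $0$ or $\infty$. At both points $\mu$ contains only non-integer powers. At $0$ we find $D=bB(0)$, and at $\infty$ we find $D=-2bB(0)$. Hence $D=0$. ∎

### 4.2 Action on Blocks

Set $n_+=N_+=1$, $n_-=n$ and $N_-=N$. Writing $F_\pm(z)=F(z)\pm F(1-z)$, define

$$\omega_\pm[F]=\frac1{2i}\int_{1/2}^{1/2+i\infty}n_\pm\,w\,F_\pm\,dz\;-\;b\int_{1/2}^1N_\pm\,w\,F_\pm\,dz.\tag{4.3}$$

Replacing $F(z)$ by $F(1-z)$ multiplies $\omega_\pm[F]$ by $\pm1$. We abbreviate $\omega_\pm(h)=\omega_\pm[\chi_h]$.

**Lemma 3.** *For $h\ge0$,*

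$$\omega_\pm(h)=X(h)\,I_\pm(h),\qquad I_\pm(h)=\int_0^1N_\pm\,w\,\chi_h\,dz.\tag{4.4}$$

*The integral $I_+$ converges and is positive for $h\ge0$. The integral $I_-$ converges and is positive for $h>\kappa$. For smaller $h$ it is defined by analytic continuation, and*

$$b\,I_-(h)=\frac1{h-\kappa}+\frac th+R(h),\tag{4.5}$$

*with $R$ holomorphic for $\operatorname{Re}h>\kappa-1$. At $h=0$ and $h=\kappa$, equation (4.4) is read as a limit.*

*Proof.* Take $h\ge0$ for the plus sign and $h>\kappa$ for the minus sign. Then $n_\pm w\chi_h$ is integrable at $0$, and it is $O(|z|^{s-2-a}\log|z|)$ at infinity. Its integral around the boundary of the quadrant $\{\operatorname{Re}z<\frac12,\ \operatorname{Im}z>0\}$ therefore vanishes. We take the imaginary part of each piece.

- By (2.3), the negative axis contributes $-(X(h)+b)I_\pm(h)$.
- The interval $(0,\frac12)$ contributes $0$ for the plus sign and $\int_0^{1/2}\mu w\chi_h\,dz$ for the minus sign.
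- On the vertical line, $1-z$ is the complex conjugate of $z$. So $w$ is real and $n$ is imaginary, and the contribution is the first term of (4.3).

For the plus sign, the second term of (4.3) is $-bI_+$, and (4.4) follows. For the minus sign, Lemma 2 gives

$$\int_0^{1/2}\mu w\chi_h\,dz+b\int_{1/2}^1Nw\,[\chi_h(z)-\chi_h(1-z)]\,dz=b\,I_-(h),$$

and (4.4) follows again.

Lemma 2 also gives $bN=\mu+O(z)$ near $0$. Hence

$$b\,Nw\chi_h=z^{h-\kappa-1}\big(1+t z^\kappa+O(z)\big),$$

which proves (4.5).

Finally, $\omega_-(h)$ is holomorphic for $\operatorname{Re}h>-\frac12$. Indeed, locally uniformly in $h$, the block $k_{2h}$ is $O(|z|^{\operatorname{Re}h})$ at $0$ and grows only logarithmically at $1$ and $\infty$, while $N(1)=0$. So the integrals (4.3) converge locally uniformly, and (4.4) extends to all $h\ge0$. ∎

Because $t>0$, the function $I_-$ runs from $+\infty$ to $-\infty$ on $(0,\kappa)$. Let $h_*$ be its first zero there, and put $\tau_*=2h_*$. Then

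$$I_-(h)>0\qquad\text{for }0<h<h_*\text{ and for }h>\kappa.\tag{4.6}$$

Appendix A shows that $\tau_*>0.165$ when $a=\frac18$.

## 5. Exact Bounds on CFT Data

### 5.1 A Sum Rule

Each $\omega_\pm$ integrates its argument against a measure supported in $\Omega$. The function $V$ of Lemma 1 is absolutely integrable against these measures. On the vertical line, $n_\pm$ is bounded and $|w|V=O(|z|^{s-2})$. On $(\frac12,1)$, $N_\pm$ is bounded and $wV=O((1-z)^{-s})$. Both estimates are integrable because $s<1$, that is, $\Delta_\phi<\frac12$.

By Lemma 1 and Fubini's theorem, we may apply

$$\alpha=\omega_-\otimes\omega_++\omega_+\otimes\omega_-$$

to (2.1) term by term. The functional $\alpha$ is odd under $(z,\bar z)\to(1-z,1-\bar z)$, while $\mathcal G$ is even. We obtain an absolutely convergent sum rule,

$$\sum p_{h,\bar h}\,\alpha(h,\bar h)=0,\qquad \alpha(h,\bar h)=X(h)^2\big[I_-(h)I_+(\bar h)+I_+(h)I_-(\bar h)\big].\tag{5.1}$$

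To find its signs, take $h\le\bar h$, so that either $\bar h=h$ or $\bar h\ge2$.

- If $h\in\Sigma$, then $\omega_+(h)=\omega_+(\bar h)=0$, so $\alpha=0$.
- If $h\notin\Sigma$ and $h\notin[h_*,\kappa)$, then $\alpha>0$ by (4.6).

### 5.2 The Spectrum Determines the Correlator

**Lemma 4.** *A unitary solution whose weights all lie in $\Sigma$ equals $g_*$.*

*Proof.* Fix $\bar z\in(0,1)$, and let

$$Y(z)=\big(z(1-z)\big)^a\,\mathcal G(z,\bar z),\qquad \Psi(z)=\big(z(1-z)\big)^{-s}Y(z)=w(z)\,\mathcal G(z,\bar z).$$

By crossing, both $\Psi(z)$ and $\Psi(1-z)$ are nonnegative combinations of the $w\chi_h$ with $h\in\Sigma$. Hence $Y$ is continuous on $[0,1]$. By (2.3) and (2.4), both functions satisfy (3.3).

Apply Lemma 1 to each of them in $\operatorname{Re}z\le\frac12$. This shows that $\Psi$ is $O(|z|^{-s})$ at $0$, $O(|1-z|^{-s})$ at $1$, and $O(|z|^{s-2})$ at infinity. We can therefore wrap Cauchy's formula around the two cuts:

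$$\Psi(z)=\frac b\pi\int_0^1\left[\frac{\Psi(x)}{z-\hat x}+\frac{\Psi(1-x)}{1-z-\hat x}\right]dx,\qquad0<z<1.\tag{5.2}$$

The kernel is strictly positive, since $\hat x<0$. By section 3, equation (5.2) also holds when $Y$ is any real solution of (3.1), including the positive solution $y$.

Subtract a combination of $y_0$ and $y_1$ from $Y$ so that the remainder $\tilde Y$ vanishes at both endpoints. Equation (5.2) says that each interior value of $\tilde Y/y$ is an average of $\tilde Y/y$ against a strictly positive probability density. An interior maximum or minimum would make $\tilde Y/y$ constant. Thus $\tilde Y=0$.

The same argument applies in $\bar z$, so

$$(uv)^a\mathcal G=\sum_{i,j}c_{ij}\,y_i(z)y_j(\bar z).$$

Even spin excludes $c_{01}$ and $c_{10}$, because $\kappa\notin\mathbb Z$. The identity gives $c_{00}=1$. Crossing equates the values at $(0,0)$ and $(1,1)$, which gives $c_{11}=\lambda$. ∎

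### 5.3 The Optimal Twist Bound

**Claim 1.** *Let $0<\Delta_\phi<\frac12$. Every unitary solution either equals $g_*$ or contains an operator with twist*

$$\tau_*\le\tau<\frac{8\Delta_\phi+2}{3}.$$

*In particular, the lowest nonzero twist is at most $(8\Delta_\phi+2)/3$. For $\frac18\le\Delta_\phi<\frac12$ this value is attained, by $g_*$ alone. For $\Delta_\phi<\frac18$ it is not attained.*

*Proof.*

- Suppose that no operator has twist in $[\tau_*,2\kappa)$. Then every term of (5.1) is nonnegative, so every term vanishes.
- By the signs found in section 5.1, all weights lie in $\Sigma$.
- By Lemma 4, the solution is $g_*$, whose lowest nonzero twist is $2\kappa$.

Behan's theorem says that $g_*$ is a unitary solution for $\Delta_\phi\ge\frac18$. By (3.5), it is not one for $\Delta_\phi<\frac18$. ∎

The unitary minimal models have $\Delta_\phi=\frac12-\frac3{2(m+1)}$ with $m=3,4,\dots$, so all of them saturate the bound exactly. The Ising model is the endpoint of the segment on which the bound is attained.

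At that endpoint, Claim 1 and appendix A give a characterization that makes no reference to the Virasoro algebra: *the Ising spin correlator is the only unitary solution with $\Delta_\phi=\frac18$ and no twist in $[0.165,1)$.* Arbitrary operators with twist below $0.165$ were allowed in the hypothesis, so weakly broken currents cannot evade the conclusion.

### 5.4 Back to Scalars

Call a solution *diagonal* if the matrix $p_{h,\bar h}$ is symmetric and positive semidefinite. This holds whenever the correlator is a sum of absolute squares of chiral functions, each with an expansion in the $\chi_h$. Examples are $g_*$, generalized free fields, and the free-boson operators $\cos k\varphi$. The sum may be infinite.

**Claim 2.** *Let $0<\Delta_\phi<\frac12$. Suppose a unitary solution is diagonal, or has no operator with $\ell\ge2$ and twist in $[\tau_*,2\kappa)$. Then it contains a scalar with*

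$$\tau_*\le\Delta\le\frac{8\Delta_\phi+2}{3},$$

*and the upper inequality can be taken strict unless the solution is $g_*$. For $\Delta_\phi=\frac18$, this scalar has $\Delta\in[0.165,1]$.*

*Proof.* The solution $g_*$ has a scalar at $2\kappa$. Any other solution has an operator $(h,\bar h)$ with twist in $[\tau_*,2\kappa)$, by Claim 1. Under the second hypothesis this operator is a scalar. Under the first, $0<p_{h,\bar h}^2\le p_{h,h}\,p_{\bar h,\bar h}$, so there is a scalar whose dimension equals its twist. ∎

### 5.5 Diagonal Correlators at Larger $\Delta_\phi$

The functional $\alpha$ requires $\Delta_\phi<\frac12$. For diagonal solutions, a nonlinear argument removes this restriction from the upper bound.

**Claim 3.** *Let $\Delta_\phi>0$ be non-integer. In a diagonal unitary solution, the infimum of the nonzero scalar dimensions is at most $(8\Delta_\phi+2)/3$.*

*Proof.* Write $p_{h,\bar h}=\langle e_h,e_{\bar h}\rangle$ with vectors $e_h$ in a real Hilbert space, and let $f(z)=\sum_he_hk_{2h}(z)$. By (2.2), this converges locally uniformly in norm for $0<|\rho|<1$, on any branch.

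Now take $\bar z$ to be the complex conjugate of $z$, so that $\mathcal G=\|z^{-a}f\|^2$. Even spin and crossing make $\mathcal G$ single-valued on $\mathbb C\setminus\{0,1\}$. Using one channel or the other, it is everywhere locally the squared norm of a holomorphic vector $F$. Consider

$$E=|z(1-z)|^{2s}\big(\mathcal G\,\partial\bar\partial\mathcal G-\partial\mathcal G\,\bar\partial\mathcal G\big)=\big\|(z(1-z))^s\,F\wedge F'\big\|^2.$$

This function is nonnegative and subharmonic, and it is invariant under $z\to1-z$.

It is also invariant under $z\to\hat z$. Since $\mathcal G(\hat z)=|1-z|^{2a}\mathcal G(z)$, the bracket gains a factor $|1-z|^{4a+4}=|1-z|^{6s}$. The prefactor gains $|1-z|^{-6s}$.

Suppose the claim fails. Then there is an $h_1>\kappa$ with $e_h=0$ for $0<h<h_1$. By (2.2) and Cauchy's estimate, $f=e_0+O(|z|^{h_1})$ and $f'=O(|z|^{h_1-1})$. Therefore

$$E=O\big(|z|^{2(s-2a+h_1-1)}\big)=O\big(|z|^{2(h_1-\kappa)}\big).$$

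By the two invariances, $E$ tends to zero at $0$, $1$ and $\infty$. The maximum principle gives $E=0$.

So the direction of $f$ is constant, and $f=g_0e_0$ with $g_0=\sum_hp_{0,h}k_{2h}$. Only even integers $h$ appear in this sum. Hence $Y=(1-z)^ag_0$ is holomorphic off $[1,\infty)$, and $Y(z)=(1-z)^{2a}Y(\hat z)$.

Crossing and positivity give $Y(z)=Y(1-z)$, so $Y$ is entire and $Y(1)=1$. Then $|Y|\sim|z|^{2a}$ at infinity, so $Y$ is a polynomial of degree $2a$. A polynomial symmetric under $z\to1-z$ has even degree. Thus $a$ is an integer, a contradiction. ∎

The exception for integers is needed. The Ising energy correlator is diagonal, with $\Delta_\phi=1$ and scalar gap $4>\frac{10}3$.

### 5.6 Open Questions

- Can the extra hypothesis in Claim 2 be dropped from the upper bound? Our functional changes sign at twist $2\kappa$ for every spin. One would like a functional that changes sign there only for $\ell=0$. By Claims 1 and 2, a counterexample must be non-diagonal and contain a spinning operator with twist in $[\tau_*,2\kappa)$.
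- What is the optimal twist bound for $\Delta_\phi<\frac18$?
- What is the best lower end of the twist window at $\Delta_\phi=\frac18$? It is at least $0.165$, and the generalized free field shows that it is at most $\frac14$.

## Appendix A. The Lower End of the Ising Window

Here $a=\frac18$, $\kappa=\frac12$, $s=\frac34$ and $b=1/\sqrt2$. We show that $I_-(h)>0$ for $0<h\le0.0825$.

With $z=\sin^22\theta$, the solutions of (3.1) are $y_0=\cos\theta$ and $y_1=2\sin\theta$, and $t=(\sqrt2-1)/2>0.207$. Hence

$$1+t\sqrt z-\tfrac z2\le y\le1.1.\tag{A.1}$$

**Bounding the kernel.** Substitute $x/(1-x)=z\xi$ in the integral for $N$. Using $(1-x+x^2)y(x)\le1.1$ and $\sqrt{1+z\xi}\le1+\sqrt\xi$, we get

$$bN(z)\le1.1\,z^{-3/4}(1-z)\,\frac b\pi\int_0^\infty\frac{\xi^{-3/4}\sqrt{1+z\xi}}{1+\xi}\,d\xi\le2.2\,z^{-3/4}(1-z).\tag{A.2}$$

Define $W=z^{3/4}(1-z)^{-2/3}\,bN$. Then

$$0\le W\le2.2\,(1-z)^{1/3},\qquad W\ge1+t\sqrt z-4z.\tag{A.3}$$

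The first bound is (A.2). The second is trivial for $z\ge\frac12$, where its right side is negative. For $z\le\frac12$, Lemma 2 with (A.1) and (A.2) gives

$$W\ge z^{3/4}\big[\mu(z)-bN(1-z)\big]\ge(1-z)y-2.2z\ge1+t\sqrt z-3.8z.$$

**An exact zero.** The functions $\tilde\chi_h=z^{h-1/8}(1-z)^{-h/2}$ also obey (2.3), and the proof of Lemma 3 for $\omega_-$ applies to them for $0<h<1$.

At $h_0=\frac1{12}$ we have $\tilde\chi_{h_0}=(z(1-z))^{-1/24}$, the chiral half of the identity-free solution discussed in [11]. This function is symmetric, so $\omega_-$ annihilates it. Since $X(h_0)\ne0$, we conclude that $J(h_0)=0$, where

$$J(h)=\frac1{h-\frac12}+\frac th+\int_0^1z^{h-3/2}\big(W-1-t\sqrt z\big)\,dz.$$

For $0<h<h_0$, subtract $J(h_0)$ and use (A.3):

$$J(h)\ge(h_0-h)\left(\frac{24}5+144\,t-\frac{96}7\right)\ge20\,(h_0-h).\tag{A.4}$$

**Restoring the conformal block.** By definition,

$$bI_-(h)=J(h)+\int_0^1z^{h-3/2}\,W\,\big[(1-z)^{h_0/2}\,{}_2F_1(h,h;2h;z)-1\big]\,dz.$$

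Let $L=-\log(1-z)$. Since $(j+h)^2\ge j(j+2h)$, comparing Taylor coefficients gives ${}_2F_1(h,h;2h;z)\ge1+hL/2$. Also $(1-z)^{h_0/2}\ge1-h_0L/2$. So for $0<h<h_0$, the bracket is at least

$$-\frac{(h_0-h)L}{2}-\frac{L^2}{576}.$$

Next use (A.3), $z^h\le1$ and $L\le z/\sqrt{1-z}$, together with

$$\int_0^1z^{-1/2}(1-z)^{-1/6}dz\le\pi,\qquad\int_0^1z^{1/2}(1-z)^{-2/3}dz\le3.$$

Combining these with (A.4),

$$bI_-(h)\ge20(h_0-h)-2.2\left[\frac\pi2(h_0-h)+\frac1{192}\right]\ge16(h_0-h)-0.012.$$

For $h\le0.0825$ we have $h_0-h\ge\frac1{1200}$, and the right side is positive. Thus $\tau_*>0.165$. ∎
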